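\documentclass[prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\bn}{{\bar\nu}}

\begin{document}

\title{Quasiparticle decay in a one-dimensional Bose-Fermi mixture at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional Bose-Fermi mixture supports two sound modes. We study their decay at zero temperature and small momentum $q$. A phonon of the faster mode decays at the rate $Aq^3$. We express $A$, for arbitrary interaction strengths, through the two sound velocities and the density derivatives of the matrix of Luttinger parameters. The rate was previously known only at lowest order in the interaction, and only for a Fermi velocity $v_F$ below the sound velocity $v$ of the bosons. We show that $A$ vanishes in the integrable mixture at every coupling. At weak interaction we find $A$ in closed form for any ratio $v_F/v$, including the resonance $v_F=v$. There it is nonzero for every nonintegrable mixture. In particular, the $q^7$ law predicted for equal ratios of masses and couplings gives way to a $q^3$ law, caused by decay into two particle-hole pairs. For $v_F>v$ the Bogoliubov phonon belongs to the slower mode. It then decays into two phonons and one pair at a rate proportional to $q^7$, which we also obtain in closed form.
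\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms make it possible to confine bosons and fermions together in one dimension and to tune their interactions over a wide range. At low energies such a mixture is a two-component Luttinger liquid \cite{CH,OTS}, whose phonons do not interact. Their lifetime is set by the anharmonic corrections to this description \cite{ISG}, and it is sensitive to integrability.

For a liquid with one component the problem is well understood. The decay rate at the lowest momenta scales as $q^8$ and is known at arbitrary coupling \cite{MF}. In a weakly interacting Bose gas it crosses over to $q^7$ \cite{RM}. A second component with a different velocity permits a much faster decay. For spin-$\frac12$ fermions, the charge mode decays into two spin excitations at a rate proportional to $q^3$, up to logarithms \cite{PS,Lev}. A related process occurs in symmetric Bose mixtures \cite{RP}. In these systems a symmetry between the components fixes the normal modes.

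The Bose-Fermi mixture has no such symmetry. Reichert, Petkovi\'c, and Ristivojevic \cite{RPR} calculated the decay rate of its Bogoliubov quasiparticles from the second-order scattering amplitude, for weak interaction and $v_F<v$. At small momenta they found a $q^3$ law whose coefficient diverges as $v_F\to v$. The coefficient vanishes when the ratio of the two masses equals the ratio of the two couplings, and for that case they obtained a $q^7$ law. Recent work has clarified the harmonic theory of the integrable mixture \cite{CPR}. To our knowledge, the decay has not been calculated beyond the regime of Ref.~\cite{RPR}.

Here we obtain the low-momentum decay rate of the faster mode at arbitrary coupling, Eq.~(\ref{main}). It is a sum over two channels, only one of which appears at second order. Evaluating it at weak interaction removes the restriction on $v_F$ and corrects the $q^7$ law. We also find the decay rate of Bogoliubov phonons for $v_F>v$, where they are the slower excitations.

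Section~\ref{model} defines the model and its low-energy Hamiltonian. The matrix elements are derived in Sec.~\ref{amp} and the decay rates in Sec.~\ref{rate}. We discuss the results in Sec.~\ref{disc}. Two appendices contain the weak-coupling calculations.

\section{Microscopic model}\label{model}

We consider bosons of mass $m$ and spin-polarized fermions of mass $M$ on a ring of length $L$,
\be\label{H}
H=\int dx\Big[\frac{\hbar^2}{2m}\partial_x\psi^\dagger\partial_x\psi+\frac{\hbar^2}{2M}\partial_x\Psi^\dagger\partial_x\Psi+\frac g2\psi^\dagger\psi^\dagger\psi\psi+G\,\psi^\dagger\psi\,\Psi^\dagger\Psi\Big].
\ee
The model is integrable for $M=m$ and $G=g$ \cite{LY}. We assume that the ground state is a uniform two-component Luttinger liquid with velocities $v_+>v_->0$. We take the densities $n_B$ and $n_F$ to be incommensurate, so that momentum conservation excludes umklapp terms.

Let $h(n,p)$ be the energy density of the uniform state obtained from the ground state by adiabatically twisting the boundary condition of species $a=B,F$ by the phase $p_aL/\hbar$. It is even in $p$,
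\be
h=e(n_B,n_F)+\frac12\sum_{a,b}\D_{ab}(n_B,n_F)\,p_ap_b+O(p^4),\qquad \M_{ab}=\partial_a\partial_be,
\ee
where $\partial_a=\partial/\partial n_a$. Here $\M$ is the inverse compressibility matrix and $\D$ is the stiffness, or Drude weight, matrix.

At long wavelengths $\delta n_a$ and $p_a$ become fields with $[\delta n_a(x),p_b(y)]=-i\hbar\delta_{ab}\delta'(x-y)$. We need all operators up to scaling dimension three. Among them, $\delta n_a\partial_x\delta n_b$ and $p_a\partial_xp_b$ are forbidden by inversion symmetry, and $\delta n_a\partial_xp_b$ by time reversal. The others contain no gradients, so their coefficients are fixed by the energies of uniform states. The Hamiltonian is therefore $\int dx\,h$, expanded to third order. This is the standard construction of nonlinear Luttinger liquid theory \cite{ISG,MF,PS}. We call a result exact in this sense: no expansion in $g$ or $G$ is made, and the corrections carry higher powers of momentum.

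The positive matrices $\M$ and $\D$ can be diagonalized together,
\be\label{Z}
\M=\pi\hbar\,Z^{-T}\hat vZ^{-1},\qquad \D=\frac{1}{\pi\hbar}Z\hat vZ^T,\qquad \hat v=\mathrm{diag}(v_+,v_-).
\ee
The columns of $Z$, labeled by $\nu=\pm$, are eigenvectors of $\D\M$ with eigenvalues $v_\nu^2$. Equation (\ref{Z}) fixes them up to signs. The matrix $Z$ generalizes the square root of the Luttinger parameter, and in the integrable case it is the dressed charge matrix \cite{FP,CPR}. We write
\be\label{modes}
\delta n_a=\sum_\nu\frac{Z_{a\nu}}{\sqrt{2\pi\hbar}}(\varphi_{\nu R}+\varphi_{\nu L}),\qquad
p_a=\sqrt{\frac{\pi\hbar}{2}}\sum_\nu(Z^{-1})_{\nu a}(\varphi_{\nu R}-\varphi_{\nu L}),
\ee
where $\varphi_{\nu r}=\sum_q\sqrt{|q|/L}\,(b_{\nu q}e^{iqx/\hbar}+\mathrm{H.c.})$, with $q>0$ for $r=R$ and $q<0$ for $r=L$. The quadratic Hamiltonian becomes $\sum_{\nu,q}v_\nu|q|b^\dagger_{\nu q}b_{\nu q}$. There are four branches $\nu r$, coupled by
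\be\label{H3}
H_3=\int dx\sum_{a,b,c}\Big(\frac16\,\partial_c\M_{ab}\,\delta n_a\delta n_b+\frac12\,\partial_c\D_{ab}\,p_ap_b\Big)\delta n_c .
\ee

\section{Scattering matrix element}\label{amp}

\subsection{Arbitrary coupling}

Substituting Eq.~(\ref{modes}) into Eq.~(\ref{H3}) produces three kinds of terms. Those with three fields of one branch conserve the momentum of that branch, and we return to them in Sec.~\ref{exact}. Those with two fields of one branch and one of another conserve energy only if the latter carries zero momentum, where the matrix element vanishes. Decay into other branches thus comes from terms with three different branches.

Any three branches include both directions of one mode $\nu$. The third field belongs to the other mode, which we denote by $\bn$. We introduce the derivative along a mode,
\be
\nabla_\nu=Z_{B\nu}\,\partial_B+Z_{F\nu}\,\partial_F ,
\ee
and collect the coefficient of $\varphi_{\nu R}\varphi_{\nu L}\varphi_{\bn r}$. In the second term of Eq.~(\ref{H3}), the contributions in which $\delta n_c$ supplies $\varphi_{\nu R}$ and $\varphi_{\nu L}$ cancel each other. For either $r$ we are left with
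\be\label{coef}
\frac{1}{2\sqrt{2\pi\hbar}}\Big[\frac{1}{\pi\hbar}Z^T(\nabla_\bn\M)Z-\pi\hbar\,Z^{-1}(\nabla_\bn\D)Z^{-T}\Big]_{\nu\nu}.
\ee
Let $X=Z^{-1}\nabla_\bn Z$. By Eq.~(\ref{Z}), the two matrices in the bracket equal $\nabla_\bn\hat v-X^T\hat v-\hat vX$ and $\nabla_\bn\hat v+X\hat v+\hat vX^T$. The bracket is therefore $-4v_\nu X_{\nu\nu}$, and the relevant part of $H_3$ is
\be\label{V}
V=-\sqrt{\frac{2}{\pi\hbar}}\sum_\nu v_\nu\ell_\nu\int dx\,\varphi_{\nu R}\varphi_{\nu L}(\varphi_{\bn R}+\varphi_{\bn L}),\qquad
\ell_\nu=\big(Z^{-1}\nabla_\bn Z\big)_{\nu\nu}.
\ee
Two lengths, $\ell_+$ and $\ell_-$, control all these processes. The matrix element for three phonons of momenta $q$, $q_1$, $q_2$ is
\be\label{A3}
\mathcal A_\nu=-v_\nu\ell_\nu\sqrt{\frac{2|qq_1q_2|}{\pi\hbar L}} .
\ee

\subsection{The integrable case}\label{integrable}

Let $M=m$ and $G=g>0$. We use the densities $n_1=n_B+n_F$ and $n_2=n_B$. A constant linear change of densities multiplies $Z$ from the left and leaves $\ell_\nu$ unchanged.

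The Bethe ansatz ground state consists of two seas $[-Q_j,Q_j]$, $j=1,2$, one for each mode. Define the functions $\xi_{aj}$ by
\be\label{xi}
\xi_{aj}(\lambda)=\delta_{aj}+\sum_l\int_{-Q_l}^{Q_l}d\lambda'\,\mathcal K_{jl}(\lambda-\lambda')\,\xi_{al}(\lambda'),\qquad
\mathcal K_{jl}(\lambda)=\frac{1-\delta_{jl}}{2\pi}\frac{c}{\lambda^2+c^2/4},
\ee
with $c=mg/\hbar^2$. The densities of Bethe roots are $\xi_{1j}/2\pi$ \cite{LY}, and Eq.~(\ref{Z}) holds with $Z_{aj}=\xi_{aj}(Q_j)$ \cite{FP,CPR}. Since the kernel is symmetric, $2\pi n_a=\int_{-Q_1}^{Q_1}\xi_{a1}\,d\lambda$.

The functions $\xi_{aj}$ are even, so differentiating Eq.~(\ref{xi}) gives $\partial\xi_{aj}(\lambda)/\partial Q_l=Z_{al}R_{jl}(\lambda)$. Here $R_{jl}$ solves the same equation with the source $\mathcal K_{jl}(\lambda-Q_l)+\mathcal K_{jl}(\lambda+Q_l)$. It does not depend on $a$, and it is positive because the iteration series converges and has nonnegative terms. Hence
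\be
\frac{\partial n_a}{\partial Q_l}=\frac{Z_{al}}{2\pi}\Big(2\delta_{l1}+\int_{-Q_1}^{Q_1}R_{1l}\,d\lambda\Big),\qquad
\frac{\partial Z_{aj}}{\partial Q_l}=Z_{al}R_{jl}(Q_j)\quad(j\ne l).
\ee
The first relation shows that $\nabla_l$ is a multiple of $\partial/\partial Q_l$. The second then shows that $\nabla_l$, acting on column $j\ne l$ of $Z$, gives a multiple of column $l$. Row $j$ of $Z^{-1}$ annihilates that column. Thus $\ell_+=\ell_-=0$ at every coupling and all densities.

\subsection{Weak interaction}\label{weak}

We define $v=\sqrt{gn_B/m}$, $K=\pi\hbar n_B/mv$, $k_F=Mv_F=\pi\hbar n_F$, and
\be
s=\frac{v_F}{v},\quad \mu=\frac Mm,\quad \gamma=\frac Gg,\quad \eta=\frac{Gm}{gM},\quad z=\frac1{1+\mu^2s^2},\quad B=\mu^3(\mu^2-1)z^2 .
\ee
Weak interaction means $K\to\infty$ with $s$, $\mu$, and $\gamma\neq0$ of order unity. For fixed $s\ne1$, one mode ($b$) is mostly bosonic and the other ($f$) mostly fermionic. Appendix \ref{appA} gives
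\begin{align}
\ell_b&=-\frac{\gamma\,[1-\eta+O(K^{-1})]}{4n_B(1-s^2)},\label{lb}\\
\ell_f&=\frac{\gamma^2}{4n_B\sqrt K\,s}\Big[\frac{s^2-\eta}{(1-s^2)^2}+\frac{\eta z(3-2z)}{1-s^2}-z(1-z)+O(K^{-1})\Big].\label{lf}
\end{align}
The length $\ell_b$ couples two Bogoliubov phonons to one particle-hole pair. The length $\ell_f$ couples one phonon to two pairs at opposite Fermi points, a process of third order in the vertices of Ref.~\cite{RPR}. At $\eta=1$ the leading term of $\ell_b$ vanishes, while
\be\label{lf1}
\ell_f=-\frac{\gamma s^3B}{4n_B\sqrt K\,(1-s^2)} .
\ee
This is zero only for $\mu=1$. The cancellation at $\mu=\gamma=1$ involves all three terms of Eq.~(\ref{lf}), and provides an independent check against Sec.~\ref{integrable}.

For $|1-s|\ll1$ the modes mix by an angle $\alpha$. Let
\be
\Delta=\sqrt{(1-s^2)^2+4\gamma^2/K}.
\ee
Then $v_+-v_-=v\Delta/2$ and $\sin^22\alpha=4\gamma^2/K\Delta^2$, and we find
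\be\label{res}
\begin{aligned}
\ell_+&=-\frac{\sin2\alpha}{8n_B}\big[\sqrt K(1-\eta)\cos\alpha+\eta^2B\sin\alpha\big],\\
\ell_-&=\frac{\sin2\alpha}{8n_B}\big[\sqrt K(1-\eta)\sin\alpha-\eta^2B\cos\alpha\big].
\end{aligned}
\ee

\subsection{Bogoliubov phonons for $v_F>v$}

For $s>1$, a pair of small momentum $Q$ costs more energy than a Bogoliubov phonon releases by losing that momentum. The phonon therefore cannot decay into pairs alone, or into pairs and a single phonon.

It can, however, split into two phonons $q_1,q_2>0$ and one pair. The energy comes from the curvature of the spectrum $\varepsilon_q\simeq vq+q^3/8m^2v$. For a pair at the Fermi point with velocity $\pm v_F$, the conservation laws give
\be\label{Q}
q_1+q_2\simeq q,\qquad Q=\frac{3qq_1q_2}{8m^2v^2w},\qquad w=\pm s-1 .
\ee
The sign of $Q$ is the allowed one at both Fermi points. The kinematics is that of Ref.~\cite{RM}, with the pair replacing a soft phonon. In Appendix \ref{appB} we sum all tree diagrams for $q\ll mv$ and obtain
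\be\label{A5}
\mathcal A=\mathcal T\Big(\frac{n_B}{2Lmv}\Big)^{3/2}\sqrt{qq_1q_2},\qquad
\mathcal T=\frac{3G}{4n_B^2}\,\frac{3(\eta-1)w^2+4\eta(\eta-\mu^{-2})}{w^4}.
\ee

\section{Decay rate}\label{rate}

\subsection{Arbitrary coupling}\label{exact}

Consider a phonon of momentum $q>0$ in the branch $+R$. The conservation laws allow two decays through Eq.~(\ref{V}). Both produce a phonon $q_1$ in the branch $-R$ and a phonon $q_2$ in a branch $\nu L$, with
\be
q_1=\frac{v_++v_\nu}{v_-+v_\nu}\,q,\qquad q_2=-\frac{v_+-v_-}{v_-+v_\nu}\,q,\qquad \nu=\pm .
\ee
The matrix element is $\mathcal A_\nu$ of Eq.~(\ref{A3}). The golden rule gives $1/\tau=\sum_\nu L|\mathcal A_\nu|^2/\hbar^2(v_-+v_\nu)$, that is,
\be\label{main}
\frac1\tau=Aq^3,\qquad
A=\frac1{\pi\hbar^3}\Big[\frac{4v_+^3(v_+-v_-)}{(v_++v_-)^3}\,\ell_+^2+\frac{v_+^2-v_-^2}{4v_-}\,\ell_-^2\Big].
\ee
This is our main result. It expresses the rate through the static quantities $e$ and $\D$. By Sec.~\ref{integrable}, $A=0$ in the integrable mixture. The slow mode has no $q^3$ decay, since two phonons of total momentum $q$ have energy above $v_-q$ unless both lie in the branch $-R$.

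The cubic terms within a single branch cannot be treated as perturbations. At the lowest momenta they turn the phonons into fermionic quasiparticles \cite{ISG}. They do not affect Eq.~(\ref{main}), for the following reason. Take as initial and final states the eigenstates of the separate branches, including these terms. The energy exchanged with a branch is still its velocity times the momentum exchanged, up to a relative correction that vanishes at small momenta. The sum over the final states of each branch at fixed momentum can then be done by completeness. An initial state with only the branch $+R$ excited thus emits into the other branches at the rate
\be
\Gamma=A\sum_{q>0}q^3\langle b_{+q}^\dagger b_{+q}\rangle .
\ee
For one phonon this is Eq.~(\ref{main}). For one fermionic quasiparticle of momentum $p$, measured from its Fermi point, $\langle b_{+q}^\dagger b_{+q}\rangle=2\pi\hbar/Lq$ for $q<p$ and zero otherwise. Its decay rate is $Ap^3/3$.

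\subsection{Weak interaction}

We insert Eqs.~(\ref{lb})--(\ref{res}) into Eq.~(\ref{main}). Away from the resonance, $\ell_f$ matters only when $|1-\eta|\lesssim K^{-1/2}$, so we may use Eq.~(\ref{lf1}). Near the resonance, both velocity factors in Eq.~(\ref{main}) tend to $(v_+-v_-)/2$, and the cross terms cancel in $\ell_+^2+\ell_-^2$. The two regimes combine into
\be\label{Aweak}
A=\frac{G^2}{64\pi\hbar^3m^2v^3\Delta}\Big[c_1(1-\eta)^2+c_2\frac{B^2}{K}\Big],\qquad
(c_1,c_2)=\begin{cases}\Big(\dfrac{16}{(1+s)^4},\ s^5\Big),& s\le1,\\[10pt]
\Big(1,\ \dfrac{16s^9}{(1+s)^4}\Big),& s\ge1 .\end{cases}
\ee
For any nonintegrable choice of $\mu$ and $\gamma$, the relative error vanishes as $K\to\infty$, uniformly through $s=1$. The rate applies when $q$ and the emitted momenta are small compared with $mv$ and $k_F$. Near the resonance one also needs $q\ll mv\Delta$.

For $s<1$ and away from the resonance, the first term gives
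\be
\frac1\tau=\frac{G^2v^3(1-\eta)^2\,q^3}{4\pi\hbar^3m^2(v-v_F)(v+v_F)^5},
\ee
which is the result of Ref.~\cite{RPR} for $q<k_F$. Equation (\ref{Aweak}) cuts off its divergence at $v_F=v$, where $A$ is enhanced by a factor of order $\sqrt K$. For $s>1$ the fast mode is fermionic. Then $Ap^3/3$ is the decay rate of a fermion of momentum $k_F+p$, and the first term describes the emission of two counterpropagating Bogoliubov phonons.

The bracket in Eq.~(\ref{Aweak}) vanishes only for $\eta=\mu=1$. At sufficiently weak interaction, therefore, the fast mode of every nonintegrable mixture decays as $q^3$.

\subsection{The case $Gm=gM$}

Let $\eta=1$, $\mu\ne1$, and $s<1$. The backscattering channel then contributes the $q^7$ term calculated in Ref.~\cite{RPR}. The two-pair channel has different final states, so the two rates add:
\be\label{eta1}
\frac1\tau=\frac{G^2(\mu^2-1)^2\,q^3}{64\pi\hbar^3m^2v^3(1-s^2)}\Big[\frac{\mu^6s^5}{K(1+\mu^2s^2)^4}+\frac{q^4}{(Mv)^4(1+s)^8}\Big].
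\ee
The first term comes from Eq.~(\ref{Aweak}), and the second is that of Ref.~\cite{RPR}. The first dominates below
\be
q_c=Mv\,\frac{(1+s)^2}{1+\mu^2s^2}\Big(\frac{\mu^6s^5}{K}\Big)^{1/4}.
\ee
The $q^7$ law was proposed for $q\gg mv/\sqrt K$. Since $q_c\sim mv/K^{1/4}$, it is replaced by a $q^3$ law over a parametrically wide part of that range. For $\mu=\gamma=2$, $s=1/2$, and $K=100$, the formula gives $q_c\approx0.85\,k_F$. The two-pair channel then dominates at all $q\ll k_F$.

\subsection{Bogoliubov phonons for $v_F>v$}

There are $L|Q|/2\pi\hbar$ pair states of momentum $Q$. We include a factor $1/2$ for the identical final phonons and use the energy delta function to sum over $Q$. This gives
\be
\frac1\tau=\frac{L^3}{8\pi^2\hbar^4}\sum_w\int_0^qdq_1\,\frac{|Q|}{v|w|}\,|\mathcal A|^2 .
\ee
With Eqs.~(\ref{Q}) and (\ref{A5}) and $\int_0^q(qq_1q_2)^2dq_1=q^7/30$, we obtain
\be\label{q7}
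\frac1\tau=\frac{9\,mG^2}{81920\,\pi\hbar^3K}\Big(\frac q{mv}\Big)^7\sum_{w=\pm s-1}\frac{\big[3(\eta-1)w^2+4\eta(\eta-\mu^{-2})\big]^2}{w^{10}} .
\ee
This holds at fixed $s>1$ for $mv/\sqrt K\ll q\ll mv$, where Bogoliubov phonons are good quasiparticles. Final states containing only phonons do not contribute at this order. The Bose gas alone is integrable \cite{RM}, and a fermion loop costs a factor $1/K$ in the amplitude. The two values of $w^2$ differ, so Eq.~(\ref{q7}) vanishes only for $\eta=\mu=1$, which is again the integrable point.

\section{Discussion and conclusion}\label{disc}

We have reduced the low-momentum decay of the fast mode to the two lengths $\ell_\pm$ of Eq.~(\ref{V}). They can be obtained from the ground-state energy as a function of the densities and boundary twists, without any dynamical calculation. They vanish in the integrable mixture, and so provide a static measure of integrability breaking at any coupling.

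The derivation of Eq.~(\ref{main}) used neither the statistics of the particles nor Galilean invariance. It applies to any two-component Luttinger liquid with inversion and time-reversal symmetry and without relevant or marginal backscattering. If the two components are equivalent and the total density mode is the faster one, then $\ell_+=0$, while $\ell_-$ is proportional to the density derivative of the spin Luttinger parameter. This is the mechanism considered in Refs.~\cite{PS,Lev,RP}. The channel governed by $\ell_+$ is the backscattering of Ref.~\cite{RPR}. Without the symmetry, both are present.

At weak interaction, Eqs.~(\ref{Aweak}) and (\ref{q7}) give the damping of Bogoliubov phonons on both sides of $v_F=v$. As the fermion density is increased, the $q^3$ rate grows toward the resonance and is then replaced by the much smaller $q^7$ rate.

Our results concern zero temperature and small momenta. They do not modify the large-momentum rates of Ref.~\cite{RPR}. We have treated the slow mode only at weak interaction and for $v_F>v$. Finally, $1/\tau$ is the rate at which an excitation leaves its branch. At the lowest momenta it should be measured through energy relaxation, because the width of the dynamic structure factor is then set by the band curvature \cite{ISG}.

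\appendix

\section{The lengths $\ell_\nu$ at weak interaction}\label{appA}

\subsection{Ground-state energy}

The expansion in $1/K$ is a loop expansion, with $n_F=\mu sn_B/K$. In units of $m^2v^3/\hbar$, the term $gn_B^2/2$ of $h$ is of order $K$. The fermion kinetic energy, the Hartree term $Gn_Bn_F$, and the phonon zero-point energy are of order unity. At order $1/K$, the only term involving fermions is the exchange energy. For $p_B=0$ it reads
\be\label{hx}
h_x=-\frac{G^2n_B}{2m}\int_{k_L}^{k_R}\frac{dk}{2\pi\hbar}\int_{k'\notin[k_L,k_R]}\frac{dk'}{2\pi\hbar}\,
\frac{(k'-k)^2/\varepsilon_{k'-k}}{\varepsilon_{k'-k}+(k'^2-k^2)/2M},
\ee
where $k_{R,L}=p_F\pm\pi\hbar n_F$ and $\varepsilon_q=\sqrt{v^2q^2+q^4/4m^2}$. For small $p_F$ the denominator is positive, so $h_x$ is smooth at all $s>0$, including $s=1$. Up to smooth relative corrections of order $1/K$,
\be\label{MD}
\M_{BB}=g,\quad\M_{BF}=G,\quad\M_{FF}=\pi\hbar v_F,\quad\D_{BB}=n_B/m,\quad\D_{FF}=n_F/M .
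\ee
Galilean invariance gives $m\D_{BF}+M\D_{FF}=n_F$, and hence $\D_{BF}/\D_{BB}=O(K^{-2})$.

Define $K_a=\pi\hbar\sqrt{\D_{aa}/\M_{aa}}$. Then $K_B\simeq K\propto\sqrt{n_B}$, and its dependence on $n_F$ is of relative order $K^{-2}$. Since $K_F=1$ at leading order, we need its first correction. At $p=0$ we have $4\,\partial_{k_R}\partial_{k_L}h=\D_{FF}-\M_{FF}/\pi^2\hbar^2$. Only $h_x$ contributes to this derivative, through its integrand at $k=-k'=\pm k_F$. This gives $\M_{FF}-\pi^2\hbar^2\D_{FF}=G^2z/g$, so that
\be\label{KF}
\ln K_F=-\frac{\gamma^2z}{2Ks}.
\ee

\subsection{Normal modes}

Suppose first that $\D_{BF}=0$. Then $Z_{a\nu}=\sqrt{\pi\hbar\D_{aa}/v_\nu}\,O_{a\nu}$, where the rotation $O$ diagonalizes
\be\label{S}
\D^{1/2}\M\D^{1/2}=\begin{pmatrix}u_B^2&\kappa\\ \kappa&u_F^2\end{pmatrix},\qquad u_B\simeq v,\quad u_F\simeq v_F,\quad\kappa\simeq\gamma v^2\sqrt{s/K}.
\ee
The matrix $O^T\nabla O$ has zero diagonal, and $\pi\hbar\D_{aa}=K_au_a$. Therefore $2\ell_\nu=\sum_aO_{a\nu}^2\nabla_\bn\ln(K_au_a)-\nabla_\bn\ln v_\nu$. We use the identities
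\[
\nabla v_\nu^2=\sum_aO_{a\nu}^2\nabla u_a^2+2O_{B\nu}O_{F\nu}\nabla\kappa,\qquad (v_\nu^2-u_a^2)O_{a\nu}^2=\kappa O_{B\nu}O_{F\nu},
\]
and find, without further approximation,
\be\label{lexact}
\ell_\nu=\frac12\sum_aO_{a\nu}^2\nabla_\bn\ln K_a+\frac{\kappa O_{B\nu}O_{F\nu}}{4v_\nu^2}\,\nabla_\bn\ln\frac{\M_{BB}\M_{FF}}{\M_{BF}^2}.
\ee

A nonzero $\D_{BF}$ is removed by writing $Z_{B\nu}=\tilde Z_{B\nu}$ and $Z_{F\nu}=\tilde Z_{F\nu}+t\tilde Z_{B\nu}$, with $t=\D_{BF}/\D_{BB}=O(K^{-2})$. This changes $\M_{BF}$ at relative order $K^{-1}$, and the diagonal elements at relative order $K^{-2}$ or less. It also adds $(\tilde Z^{-1})_{\nu F}\tilde Z_{B\nu}\nabla_\bn t$ to $\ell_\nu$, which is $1/K$ times the last term of Eq.~(\ref{lexact}) in order of magnitude. Since all elements of $O$ are at least of order $K^{-1/2}$, the shift of $Z_{F\nu}$ is also a relative correction of at most $1/K$. None of these changes matters below.

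By Eq.~(\ref{MD}), the argument of the last logarithm in Eq.~(\ref{lexact}) is proportional to $n_F$. In differentiating Eq.~(\ref{KF}) we use $Ks\propto n_F$ and $s^2\propto n_F^2/n_B$. With $O_{F\nu}O_{F\bn}=-O_{B\nu}O_{B\bn}$, we arrive at
\be\label{lgen}
\ell_\nu=\frac{O_{B\nu}^2Z_{B\bn}}{4n_B}\Big(1-\eta\frac{v^2}{v_\nu^2}\Big)
+\frac{\gamma^2z\,O_{F\nu}^2}{4Ks}\Big[(3-2z)\frac{Z_{F\bn}}{n_F}-(1-z)\frac{Z_{B\bn}}{n_B}\Big].
\ee
Each term has a relative error of order $1/K$.

For fixed $s\neq1$, the leading-order values are $v_b=v$, $v_f=v_F$, $O_{Bb}=O_{Ff}=Z_{Ff}=1$, $Z_{Bb}=\sqrt K$, and
\be
O_{Fb}=-O_{Bf}=\frac{\gamma\sqrt{s/K}}{1-s^2},\qquad Z_{Bf}=-\frac{\gamma}{1-s^2},\qquad Z_{Fb}=\frac{\gamma s}{\sqrt K(1-s^2)} .
\ee
Substitution into Eq.~(\ref{lgen}) gives Eqs.~(\ref{lb}) and (\ref{lf}). At $\eta=1$ the bracket of Eq.~(\ref{lf}) equals
\[
-(1-z)\Big[\frac{1-2z}{1-s^2}+z\Big]=-\frac{\mu^2(\mu^2-1)s^4z^2}{1-s^2},
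\]
which gives Eq.~(\ref{lf1}).

For $|1-s|\ll1$ we set $O_{B+}=O_{F-}=\cos\alpha$ and $O_{F+}=-O_{B-}=\sin\alpha$. Then $Z_{B\nu}\simeq\sqrt K\,O_{B\nu}$ and $Z_{F\nu}\simeq O_{F\nu}$. In the factor $1-\eta v^2/v_\nu^2$ we must keep the shifts $v_+^2=u_B^2+\kappa\tan\alpha$ and $v_-^2=u_B^2-\kappa\cot\alpha$. The last term of Eq.~(\ref{lgen}) is smaller than the preceding one by a factor of at most order $\Delta$, and we drop it. Using $\gamma\eta\,[1-z(3-2z)]=\eta^2B$ at $s=1$, we obtain Eq.~(\ref{res}).

\section{Matrix element for two phonons and one pair}\label{appB}

We set $\hbar=m=v=1$ and $n=n_B$, so that $g=1/n$, $G=\gamma/n$, and $M=\mu$. Eliminating the phase of the bosons gives the Lagrangian density $j^2/2\rho-g\rho^2/2-(\partial_x\rho)^2/8\rho$, where $\rho$ is their density. The current $j$ is fixed by continuity: $\delta j=c\,\delta\rho$ for a wave of momentum $k$ and phase velocity $c$. On a background of density $n$ and flow velocity $u$, the propagator of $\delta\rho$ is $-1/F$ and the cubic vertex is $W$, where
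\be
F=g-\frac{(c-u)^2}{n}+\frac{k^2}{4n},\qquad W=\frac1{n^2}\Big[\sum_{l<l'}(c_l-u)(c_{l'}-u)-\frac18\sum_lk_l^2\Big].
\ee
Each external phonon contributes the factor $\sqrt{n|k|/2L}$ shown in Eq.~(\ref{A5}).

Denote the outgoing phonon momenta by $k_l=q_1,q_2,-q$, with frequencies $\omega_l\simeq k_l+k_l^3/8$. The fermion gains momentum $Q$ and energy $UQ$, where $U=1+w$ is its mean velocity. The conservation laws are
\be\label{cons}
\sum_lk_l=-Q,\qquad\sum_lk_l^3=-8wQ .
\ee
Tree amplitudes do not depend on the occupation of intermediate fermion states, since a blocked state is replaced by the corresponding hole process. The fermion line can carry one, two, or three vertices.

With one vertex, it emits a virtual boson of momentum $Q$ and phase velocity $U$. This acts on the other lines as a shift of the background, $\delta n=-G/F=\gamma/(U^2-1)$ and $\delta u=U\delta n/n$.

With two vertices, the two time orderings add $G^2/\{M[(U-c)^2-k^2/4M^2]\}$ to $F$. Here $k$ and $c$ are the means over the two boson lines, up to corrections that are negligible below.

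With three vertices, the six orderings add to $W$ the term
\be
-G^3\sum_{l\ne l'}\frac1{(d_l-r_l)(d_{l'}+r_{l'})},\qquad d_l=Uk_l-\omega_l,\quad r_l=\frac{k_l(k_l+Q)}{2M}.
\ee
The zeroth order in $r$ vanishes because $\sum_ld_l=0$ exactly. The first order vanishes by antisymmetry. In the second order we may set $d_l=wk_l$ and $\sum_{l\neq l'}k_l/k_{l'}=-3$, which gives $3G^3/M^2w^4$.

With $y=\delta n/n$ and $\sigma=\gamma\eta/n$, the total insertions are
\be
n\,\delta F=y\Big(c^2+2cU-\frac{k^2}4\Big)+\frac{\sigma}{(U-c)^2}+\frac{\sigma k^2}{4\mu^2w^4},\qquad
\delta W=\frac3{n^2}\Big[-2y(1+U)+\frac{\sigma\eta}{w^4}\Big].
\ee
The sum of all tree diagrams is
\be
\mathcal T=\delta W-\sum_l\frac{W_l\,\delta F_l}{F_l},
\ee
where in the term $l$ the internal line has momentum $k_l+Q$ and frequency $\omega_l+UQ$. Its phase velocity exceeds that of the external leg by $\epsilon_l\simeq wQ/k_l$.

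Since $1/F_l$ is of order $k/Q\sim k^{-2}$, each factor is needed to relative order $k^2$:
\begin{gather}
-\frac1{F_l}=\frac{nk_l}{2wQ}\Big[1+\frac Q{k_l}+\frac{3k_l^2}{8w}-\frac{k_l^2}8-\frac{\epsilon_l}2\Big],\qquad
W_l=\frac3{n^2}\Big[1+\frac{2\epsilon_l}3\Big],\notag\\
n\,\delta F_l=f_0+f_1\Big(\frac{k_l^2}8+\frac{\epsilon_l}2\Big)+f_2k_l^2 ,
\end{gather}
with
\be
f_0=y(1+2U)+\frac\sigma{w^2},\qquad f_1=2y(1+U)+\frac{2\sigma}{w^3},\qquad f_2=-\frac y4+\frac{\sigma}{4\mu^2w^4}.
\ee
In $W_l$ we omitted terms of order $k^2$ that are the same for all $l$. They multiply $\sum_lk_l/Q=-1$ and are negligible. Summing over $l$ with Eq.~(\ref{cons}) gives
\be
\mathcal T=\delta W+\frac3{2n^2}\Big[f_0\Big(\frac32-\frac1w\Big)+\frac{f_1}2-8f_2\Big]
=\frac3{n^2}\Big[-\frac{3y(1+U)}{4w}+\frac{3\sigma}{4w^2}+\frac{\sigma(\eta-\mu^{-2})}{w^4}\Big].
\ee
Substituting $y=\gamma/[nw(1+U)]$ and restoring units yields Eq.~(\ref{A5}). The result vanishes for all $w$ at $\eta=\mu=1$, as integrability requires.

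\end{document}
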